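\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
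\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{The Guionnet-Jones-Shlyakhtenko $C^*$-algebras:\\ {\large a ping-pong proof of the structure theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartglass and Penneys proved that the Guionnet-Jones-Shlyakhtenko (GJS) $C^*$-algebras of a planar algebra are strongly Morita equivalent, simple, monotracial and of stable rank 1, and they computed their ordered $K$-theory.
We give a short proof of these results.
Two explicit unitaries play ping-pong in the Calkin algebra of the path space, and elementary norm estimates then give simplicity, unique trace, comparison of projections, and stable rank 1.
The argument is the same for every principal graph, and it uses neither free products nor ultrapowers.
\end{abstract}

\section{Introduction}

Popa showed that every abstract standard invariant comes from a subfactor \cite{Pop95}.
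Guionnet, Jones, and Shlyakhtenko gave a diagrammatic version of his construction \cite{GJS10,GJS11}.
From a planar algebra $\cP_\bullet$ they build tracial $*$-algebras $\Gr_k$ whose weak closures form a Jones tower.
The norm closures $\cA_k$ are the \underline{GJS $C^*$-algebras}.

Let $\cP_\bullet$ be a factor planar algebra with modulus $\delta>1$ and principal graph $\Gamma$.
The main results of Hartglass and Penneys \cite{HP2} are the following three theorems.
Their shaded versions are covered in Subsection \ref{sec:shaded}.

\begin{alphathm}\label{thm:A}
Any two of the algebras $\cA_k$ are strongly Morita equivalent.
\end{alphathm}

\begin{alphathm}\label{thm:B}
For every $k$, the group $K_0(\cA_k)$ is free abelian on the classes $[p_\alpha]$ of the vertices $\alpha$ of $\Gamma$, and $K_1(\cA_k)=0$.
\end{alphathm}

\begin{alphathm}\label{thm:C}
The algebra $\cA_0$ is simple, $\Tr$ is its only tracial state, and its stable rank is 1.
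Its positive cone and scale are
\begin{align*}
K_0(\cA_0)^+&=\{x\in K_0(\cA_0): \Tr(x)>0\}\cup\{0\},\\
\Sigma(\cA_0)&=\{x\in K_0(\cA_0): 0<\Tr(x)<1\}\cup\{0,[1]\}.
\end{align*}
\end{alphathm}

The proof in \cite{HP2} distinguishes three shapes of $\Gamma$.
In each case it writes a corner as a reduced free product, amalgamated over $\C^2$ in the last case.
It then draws on \cite{Avi82,Dyk99,DHR97,DR98,Iva11}, on the identification of certain von Neumann algebras as interpolated free group factors, and on an amalgamated version of the estimates in \cite{DHR97}.
Hartglass treated general weighted graphs with the same tools \cite{Har15}.
Recent theorems on selfless amalgamated free products \cite{GKPT26,KP26} offer substitutes for some of these tools.
They still require a suitable free product decomposition, and they reach stable rank 1 and comparison through ultrapowers and Robert's theorem \cite{Rob25}.

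Our proof has one main step, Proposition \ref{prop:main}.
We write down a projection $E$ and unitaries $u,w\in\cA_0$ such that
\[
Eu^jE=0=(1-E)w^j(1-E)\quad(j\neq0),
\]
and such that $Eu^{-n}au^nE$ is nearly a multiple of $E$ for each $a\in\cA_0$ and large $n$.
Each assertion of Theorem \ref{thm:C} follows from this by a short estimate.
The same step works at every vertex of $\Gamma$, which gives Theorem \ref{thm:A}.

Besides the construction of the $\cA_k$ and their path model, we quote only general results: Coburn's theorem, a theorem of R{\o}rdam on the distance to the invertibles, the universal property of Toeplitz algebras, and standard facts on $K$-theory and Morita equivalence.

\subsection{Outline}

Section \ref{sec:model} recalls the path model, and Section \ref{sec:pair} constructs $E$, $u$, and $w$.
We prove Theorem \ref{thm:C} in Section \ref{sec:properties}, and Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:Morita}.

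\subsection{Acknowledgements of earlier ideas}

The averaging argument is due to Powers \cite{Pow75}.
Conjugating by high powers of a unitary before averaging goes back to Avitzour \cite{Avi82}.
The closest recent work is Ozawa's Powers-Haagerup-Pisier (PHP) property \cite{Oza25}, its $C^*$-algebraic form \cite{HKPR25}, and the complementary compression relations of Klisse and Pagliero \cite{KP26}.
Proposition \ref{prop:main} is a condition of the same kind.
Deducing stable rank 1 from the bound $\dist(a,GL(A))\leq\|a\|_2$ is the strategy of Dykema, Haagerup, and R{\o}rdam \cite{DHR97}, although we obtain the bound without a Haagerup-type inequality.
The description of the cup element by a shift comes from \cite{GJS10,JSW10}, and the embedding into a Cuntz-Krieger algebra from \cite{HP1}.
The homotopy used for Theorem \ref{thm:B} is Pimsner's \cite{Pim97}, adapted to semicircular algebras by Germain (see \cite{GU16,HP1}).
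We write it out for completeness and claim no novelty for it.

\section{The free graph algebra of $\cP_\bullet$}\label{sec:model}

\subsection{The GJS algebras}

We use the filtered convention, which is isomorphic to the graded one by \cite[Section 5]{JSW10}.
Let $\cP_{l,n,l'}$ be a copy of $\cP_{l+n+l'}$, drawn with $l$ strands on the left, $n$ on top, and $l'$ on the right, and let $\Gr_\infty=\bigoplus\cP_{l,n,l'}$.
The product of two boxes is zero unless their adjacent side strands match.
If they match, one joins them and sums over all $j\geq0$ the diagrams in which the $j$ innermost pairs of top strands are also joined.
The involution $\dagger$ is reflection.
The trace $\Tr$ closes up the side strands when $n=0$ and $l=l'$, and vanishes otherwise.

The algebra $\cA_\infty$ is the norm closure of $\Gr_\infty$ acting on $L^2(\Gr_\infty,\Tr)$, and $\Tr$ is faithful on it.
We have $\cA_k=1_k\cA_\infty1_k$, where $1_k$ consists of $k$ horizontal strands.

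Each vertex $\alpha$ of $\Gamma$ is represented by a minimal projection $p_\alpha$ in some $\cP_{l,0,l}$, with $p_\star=1_0$.
Put $\mu(\alpha)=\Tr(p_\alpha)$.
Every $1_k$ is a finite sum of projections equivalent to various $p_\alpha$.
Hence the $p_\alpha$ together generate $\cA_\infty$ as a closed ideal.

\subsection{The path model}

The graph $\Gamma$ is connected and locally finite.
Replace each edge by two opposite oriented edges $e,\bar e$, except that a loop gives one oriented edge $e=\bar e$.
Write $s(e)$ and $t(e)$ for the source and target, and set $\lambda_e=\sqrt{\mu(t(e))/\mu(s(e))}$.
Then $\lambda_e\lambda_{\bar e}=1$, and the Frobenius-Perron condition reads
\begin{equation}\label{eq:FP}
\sum_{s(e)=\alpha}\lambda_e^2=\delta\qquad\text{for every }\alpha.
\end{equation}
We note that $\delta^2\geq2$.
Indeed, every edge has $\lambda_e^2=\lambda_{\bar e}^{-2}\geq\delta^{-1}$.
Some vertex emits two edges, since otherwise $\lambda_e^2=\lambda_{\bar e}^2=\delta>1$.
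At that vertex \eqref{eq:FP} gives $\delta\geq2\delta^{-1}$.

\begin{defn}
Let $\cH$ be the Hilbert space with the finite paths in $\Gamma$ as orthonormal basis.
Let $\Omega_\alpha$ be the path of length zero at $\alpha$, and let $p_\alpha$ also denote the projection onto the paths starting at $\alpha$.
The operator $\ell_e$ sends a path $\sigma$ to $e\sigma$ if $\sigma$ starts at $t(e)$, and to $0$ otherwise.
Thus
\begin{equation}\label{eq:TCK}
\ell_e^*\ell_f=\delta_{e,f}\,p_{t(e)},\qquad
\sum_{s(e)=\alpha}\ell_e\ell_e^*=p_\alpha-\kb{\Omega_\alpha}{\Omega_\alpha}.
\end{equation}
For a path $\sigma=e_1\cdots e_n$, put $\ell_\sigma=\ell_{e_1}\cdots\ell_{e_n}$, with $\ell_{\Omega_\alpha}=p_\alpha$.
The \underline{Toeplitz algebra} $\cT=C^*(p_\alpha,\ell_e)$ is the closed span of the $\ell_\sigma\ell_\rho^*$.
The \underline{free graph algebra} is
\[
\cS=C^*(p_\alpha,x_e)\subset\cT,\qquad x_e=\ell_e+\lambda_e\ell_{\bar e}^*.
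\]
\end{defn}

\begin{fact}[\cite{GJS11,HP1}]\label{fact:model}
The closed span of the spaces $p_\alpha\cA_\infty p_\beta$ is isomorphic to $\cS$, with $p_\alpha$ corresponding to $p_\alpha$.
On $p_\alpha\cS p_\alpha$, the vector state of $\Omega_\alpha$ is the faithful tracial state $\mu(\alpha)^{-1}\Tr$.
\end{fact}

This is a change of basis, which we recall.
The boxes in $p_\alpha\Gr_\infty p_\beta$ with one top strand have a basis $(g_e)$ indexed by the edges from $\alpha$ to $\beta$.
We normalize it so that joining the top strands of $g_e^\dagger$ and $g_f$ gives $\delta_{e,f}p_\beta$.
By sphericality we can arrange that $g_e^\dagger=\lambda_eg_{\bar e}$.
The horizontal concatenations $g_\sigma$ along paths $\sigma$ form an orthogonal basis of $\bigoplus p_\alpha\Gr_\infty p_\beta$, with $\|g_\sigma\|_2^2=\mu(t(\sigma))$.
The product is $g_e\cdot g_{f\sigma}=g_{ef\sigma}+\lambda_e\delta_{f,\bar e}\,g_\sigma$.
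So the $g_e$ and $p_\alpha$ generate, and in the normalized basis $g_e$ acts as $x_e$.

\subsection{The shaded case}\label{sec:shaded}

A subfactor planar algebra has two algebras $\cA_{\infty,\pm}$, and Fact \ref{fact:model} holds for them with the principal graphs $\Gamma_\pm$.
The algebra $\cA_{k,\pm}$ is a corner of $\cA_{\infty,\pm}$ for even $k$ and of $\cA_{\infty,\mp}$ for odd $k$.
All our arguments apply unchanged to each of $\cA_{\infty,\pm}$.
Theorem \ref{thm:A} then says that $\cA_{k,\pm}$ is strongly Morita equivalent to $\cA_{k+1,\mp}$, and Theorem \ref{thm:B} holds with the corresponding graph.

\section{A ping-pong pair of unitaries}\label{sec:pair}

\begin{nota}
In Sections \ref{sec:pair} and \ref{sec:properties} we fix a vertex $\alpha$.
We write $A=p_\alpha\cS p_\alpha$, with unit $1=p_\alpha$ and faithful tracial state $\tau=\mu(\alpha)^{-1}\Tr$.
For $\alpha=\star$ we have $A=\cA_0$.
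\end{nota}

\subsection{Haar unitaries from shifts}

Let $S$ be the unilateral shift on $\ell^2(\N)$, with basis $\varepsilon_0,\varepsilon_1,\dots$.

\begin{lem}\label{lem:Haar}
Let $c\in[-1,1]$.
\begin{enumerate}[(1)]
\item The operator $J_c=S+S^*+c\kb{\varepsilon_0}{\varepsilon_0}$ has no eigenvectors.
\item For each unit vector $\xi\in\ell^2(\N)$ there is a continuous $f:\mathbb R\to\mathbb T$ such that the vectors $f(J_c)^j\xi$, $j\in\Z$, are orthonormal.
\item Let $W$ be an isometry and $P$ a projection on a Hilbert space $K$, with $PW=0$.
Then $C^*(1,W+W^*+cP)$ contains a unitary $v$ with $Pv^jP=0$ for all $j\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An eigenvector $(\eta_n)$ with eigenvalue $\theta$ satisfies $\eta_{n-1}+\eta_{n+1}=\theta\eta_n$ for $n\geq1$.
Square summability forces $\eta_n=\eta_0q^n$ with $0<|q|<1$ and $q+q^{-1}=\theta$.
The equation at $n=0$ is $c+q=\theta$, so $|c|=|q|^{-1}>1$, a contradiction.

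(2) By (1), the spectral measure of $J_c$ at $\xi$ has no atoms.
Its distribution function $F$ is therefore continuous and pushes it forward to Lebesgue measure on $[0,1]$.
Take $f=e^{2\pi iF}$.

(3) The map $\varepsilon_n\otimes\eta\mapsto W^n\eta$ is an isometry from $\ell^2(\N)\otimes PK$ into $K$.
It intertwines $J_c\otimes1$ with $z=W+W^*+cP$.
Take $v=f(z)$, with $f$ given by (2) for $\xi=\varepsilon_0$.
\end{proof}

\subsection{Passing to the Calkin algebra}

For a vertex $\beta$, put $r_\beta=\sum_{s(e)=\beta}\lambda_e\ell_e\ell_{\bar e}$, and write $r=r_\alpha$.
By \eqref{eq:FP} and \eqref{eq:TCK}, for $s(e)=\beta$ we have
\begin{equation}\label{eq:r}
r_\beta^*r_\beta=\delta p_\beta,\qquad
\ell_e^*r_\beta=\lambda_e\ell_{\bar e},\qquad
x_e=(p_\beta+r_\beta^*)\ell_e.
\end{equation}
Since $r_\beta^*\Omega_\beta=0$, it follows that
\begin{equation}\label{eq:cup}
\sum_{s(e)=\beta}x_ex_e^*=(1+\delta)p_\beta+r_\beta+r_\beta^*-\kb{\Omega_\beta}{\Omega_\beta}.
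\end{equation}

\begin{lem}\label{lem:Calkin}
The algebra $A$ contains no nonzero compact operator.
\end{lem}

\begin{proof}
By \eqref{eq:cup}, we may apply Lemma \ref{lem:Haar}(3) on $p_\alpha\cH$ with $W=\delta^{-1/2}r$, $P=\kb{\Omega_\alpha}{\Omega_\alpha}$, and $c=-\delta^{-1/2}$.
This gives a unitary $v\in A$ for which the vectors $v^j\Omega_\alpha$ are orthonormal.
If $a\in A$ is compact, then
\[
\tau(a^*a)=\tau(v^{-j}a^*av^j)=\|av^j\Omega_\alpha\|^2\longrightarrow0,
\]
so $a=0$.
\end{proof}

For the rest of this section we compute modulo compact operators, keeping the same symbols.
The rank one terms in \eqref{eq:TCK} and \eqref{eq:cup} disappear, and in particular $r_\beta+r_\beta^*$ lies in the image of $\cS$.
Let $\cO$ be the image of $p_\alpha\cT p_\alpha$, represented faithfully and unitally on a Hilbert space $K$.
By Lemma \ref{lem:Calkin}, $A$ is a unital subalgebra of $\cO$.

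\subsection{The two unitaries}

\begin{prop}\label{prop:main}
There are a projection $E\in\cO$ and unitaries $u,w\in A$ such that
\begin{enumerate}[(1)]
\item $Eu^jE=0$ and $(1-E)w^j(1-E)=0$ for all $j\neq0$;
\item $\dist(Eu^{-n}au^nE,\C E)\to0$ as $n\to\infty$, for every $a\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
Define elements of $\cO$ by
\[
V=\delta^{-1/2}r,\qquad D=1-VV^*,\qquad y=1+r,\qquad
\tilde r=\sum_{s(e)=\alpha}\ell_er_{t(e)}\ell_e^*.
\]
Then $V$ is an isometry.
Using \eqref{eq:r} and $\sum_{s(e)=\alpha}\ell_e\ell_e^*=1$, we find $\tilde r^*\tilde r=\delta$ and
\[
r^*\tilde r=\sum_{s(e)=\alpha}\lambda_e\ell_{\bar e}^*r_{t(e)}\ell_e^*
=\sum_{s(e)=\alpha}\lambda_e\lambda_{\bar e}\ell_e\ell_e^*=1.
\]
Hence $m=D\tilde r$ satisfies
\begin{equation}\label{eq:m}
m=\tilde r-\delta^{-1}r,\qquad m^*m=\delta-\delta^{-1}>0.
\end{equation}
Since $x_e=y^*\ell_e$ for $s(e)=\alpha$, the algebra $A$ contains the two elements
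\begin{equation}\label{eq:two}
g=y^*y=\sum_{s(e)=\alpha}x_ex_e^*,\qquad
y^*(\tilde r+\tilde r^*)y=\sum_{s(e)=\alpha}x_e\big(r_{t(e)}+r_{t(e)}^*\big)x_e^*.
\end{equation}

\medskip\noindent\underline{Step 1: $E$ and $u$.}
By \eqref{eq:m}, $D\neq0$.
By Coburn's theorem \cite{Cob67}, a non-unitary isometry generates a copy of $C^*(S)$.
So we may identify $C^*(V)$ with $C^*(S)$, with $V=S$ and $D=\kb{\varepsilon_0}{\varepsilon_0}$.
Then
\[
g=1+\delta+\sqrt\delta\,J_0=yy^*+\delta D,
\]
and $g\geq(\sqrt\delta-1)^2$ is invertible.
The vector $\zeta=\sum_n(-\delta^{-1/2})^n\varepsilon_n$ satisfies $y^*\zeta=0$, so $g\zeta=\delta\varepsilon_0$.
Therefore
\begin{equation}\label{eq:DgD}
Dg^{-1}D=\delta^{-1}D.
\end{equation}
Thus $\xi=\sqrt\delta\,g^{-1/2}\varepsilon_0$ is a unit vector, and we let
\[
E=\delta\,g^{-1/2}Dg^{-1/2}=\kb{\xi}{\xi}.
\]
Lemma \ref{lem:Haar}(2) gives a unitary $u\in C^*(g)\subset A\cap C^*(V)$ for which the vectors $u^j\xi$ are orthonormal.
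This means that $Eu^jE=0$ for $j\neq0$.

\medskip\noindent\underline{Step 2: $w$.}
By \eqref{eq:m} and $yy^*-1=r+r^*+rr^*$, we have
\[
m+m^*+D=\tilde r+\tilde r^*-\delta^{-1}yy^*+1+\delta^{-1}.
\]
Multiply by $y^*$ on the left and by $y$ on the right.
On the left side use $y^*D=D$ and $m=Dm$, and on the right side use \eqref{eq:two}.
We obtain
\[
b:=my+y^*m^*+D=y^*(\tilde r+\tilde r^*)y-\delta^{-1}g^2+(1+\delta^{-1})g\in A.
\]
Set $c=(\delta^2-1)^{-1/2}$, so that $0<c\leq1$ because $\delta^2\geq2$, and set
\[
W=c\,\delta\,g^{-1/2}my\,g^{-1/2}.
\]
From $m=Dm$, \eqref{eq:m}, and \eqref{eq:DgD}, we get $EW=W$ and
\[
W^*W=c^2\delta^2\cdot\delta^{-1}(\delta-\delta^{-1})\,g^{-1/2}y^*y\,g^{-1/2}=1.
\]
Moreover,
\[
W+W^*-c(1-E)=c\,\delta\,g^{-1/2}b\,g^{-1/2}-c\in A.
\]
Lemma \ref{lem:Haar}(3), with $P=1-E$, gives a unitary $w\in A$ with $(1-E)w^j(1-E)=0$ for $j\neq0$.
This proves (1).

\medskip\noindent\underline{Step 3: proof of (2).}
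We claim that for all $a\in\cO$,
\[
d_k(a):=\dist\big(V^{*k}aV^k,\,C^*(V)\big)\longrightarrow0\qquad(k\to\infty).
\]
Each $d_k$ is a seminorm dominated by the norm, so we may assume that $a=\ell_\sigma\ell_\rho^*$, where $\sigma$ and $\rho$ start at $\alpha$.
Put $i=\lceil|\sigma|/2\rceil$ and $j=\lceil|\rho|/2\rceil$.

By \eqref{eq:r}, $\ell_f^*\ell_e^*V$ is a multiple of $1$ whenever $s(e)=\alpha$.
So each factor $V$ cancels two edges of $\rho$, and $\ell_\rho^*V^j$ is a multiple of $1$ or of some $\ell_e$ with $t(e)=\alpha$.
The same holds for $\ell_\sigma^*V^i$.
By \eqref{eq:TCK}, $V^{*i}aV^j$ is then a multiple of $1$, of $\ell_e$, or of $\ell_e^*$.

If it is a multiple of $1$, then $d_k(a)=0$ for $k\geq\max(i,j)$.
Otherwise $e$ is a loop at $\alpha$, because $V^{*i}aV^j$ is supported under $p_\alpha$.
Then \eqref{eq:r} gives $V^*\ell_eV=\delta^{-1/2}\ell_e^*V=\delta^{-1}\ell_e$, so $\|V^{*k}aV^k\|=O(\delta^{-k})$.
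This proves the claim.

Now $E_n=u^nEu^{-n}\in C^*(V)$ is the rank one projection onto $u^n\xi$.
These vectors tend weakly to zero and $1-V^kV^{*k}$ has finite rank.
So for fixed $k$ we have $\|(1-V^kV^{*k})E_n\|\to0$, and hence
\[
\big\|E_naE_n-E_nV^k(V^{*k}aV^k)V^{*k}E_n\big\|\longrightarrow0\qquad(n\to\infty).
\]
Since $E_nC^*(V)E_n=\C E_n$, we conclude that $\limsup_n\dist(E_naE_n,\C E_n)\leq d_k(a)$.
Letting $k\to\infty$ proves (2).
\end{proof}

\section{Properties of the GJS $C^*$-algebras}\label{sec:properties}

The theorems in this section use only Proposition \ref{prop:main} and the faithful tracial state $\tau$.

\begin{nota}
We write $a^{(n)}=u^{-n}au^n$, applied entrywise to matrices, and $\|a\|_2=\tau(a^*a)^{1/2}$.
For $j\geq0$ put $G_j=w^j(1-E)w^{-j}$.
By Proposition \ref{prop:main}(1), the $G_j$ are pairwise orthogonal, so $G_j\leq E$ for $j\geq1$.
Since $1-G_j=w^jEw^{-j}$ and $EuE=0$, we also have
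\begin{equation}\label{eq:pp}
(1-G_i)\,w^iuw^{-j}\,(1-G_j)=0.
\end{equation}
\end{nota}

\subsection{Simplicity and unique trace}

\begin{thm}\label{thm:simple}
The algebra $A$ is simple, $\tau$ is its only tracial state, and
\begin{equation}\label{eq:scalar}
\|E(a^{(n)}-\tau(a))E\|\longrightarrow0\qquad\text{for all }a\in A.
\end{equation}
\end{thm}

\begin{proof}
For $z\in A$, write $z=EzE+G_0z+EzG_0$.
The operators $w^jG_0zw^{-j}$ have pairwise orthogonal ranges, as do the adjoints of the operators $w^jEzG_0w^{-j}$.
Hence
\begin{equation}\label{eq:Powers}
\Big\|\frac1N\sum_{j=1}^Nw^jzw^{-j}\Big\|\leq\|EzE\|+\frac{2\|z\|}{\sqrt N}.
\end{equation}
It follows that $|\tau'(z)|\leq\|EzE\|$ for every tracial state $\tau'$.

Given $a\in A$, Proposition \ref{prop:main}(2) provides scalars $c_n$ with $\|E(a^{(n)}-c_n)E\|\to0$.
Taking $z=a^{(n)}-c_n$ shows that $c_n\to\tau'(a)$ for every tracial state $\tau'$.
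This proves that $\tau'=\tau$, and it proves \eqref{eq:scalar}.

Taking $z=a^{(n)}-\tau(a)$ in \eqref{eq:Powers} shows that $\tau(a)1$ is a limit of averages of unitary conjugates of $a$.
A nonzero closed ideal contains a positive $a$ with $\tau(a)>0$, so it contains $1$.
\end{proof}

\subsection{Comparison of projections}

\begin{thm}\label{thm:compare}
Let $\tau_d$ be the normalized trace on $M_d(A)$.
If $p,q\in M_d(A)$ are projections with $\tau_d(p)<\tau_d(q)$, then $p$ is equivalent to a subprojection of $q$.
\end{thm}

\begin{proof}
A Hermitian scalar matrix is unitarily equivalent to one with constant diagonal: diagonalize it, then conjugate by the Fourier matrix.
So after conjugating $p$ and $q$ separately by scalar unitaries, we may assume that $\tau(p_{ii})=\tau_d(p)$ and $\tau(q_{ii})=\tau_d(q)$ for all $i$.
Put
\[
G=\diag(G_1,\dots,G_d),\qquad v=\diag(wuw^{-1},\dots,w^duw^{-d})\in M_d(A).
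\]
By \eqref{eq:pp}, $v(1-G)v^*\leq G$, that is, $v^*Gv\geq1-G$.
By \eqref{eq:scalar} and the orthogonality of the $G_i\leq E$,
\[
Gp^{(n)}G\to\tau_d(p)G,\qquad G(1-q^{(n)})G\to(1-\tau_d(q))G.
\]
Let $\eta\in K^d$ be a unit vector in the range of $p^{(n)}$.
Then $\|Gv\eta\|^2\geq1-\|G\eta\|^2\geq1-\|Gp^{(n)}G\|$, and so
\[
\|q^{(n)}v\eta\|\geq\|Gv\eta\|-\|G(1-q^{(n)})\|
\geq\sqrt{1-\tau_d(p)}-\sqrt{1-\tau_d(q)}-o(1),
\]
uniformly in $\eta$.
For large $n$, the element $z=q^{(n)}vp^{(n)}$ is therefore bounded below on the range of $p^{(n)}$.
Thus $z^*z$ is invertible in $p^{(n)}M_d(A)p^{(n)}$, and $z(z^*z)^{-1/2}$ is a partial isometry from $p^{(n)}$ onto a subprojection of $q^{(n)}$.
\end{proof}

\subsection{Stable rank one}

\begin{fact}[{\cite[Theorem 2.6]{Ror88}}]\label{fact:Rordam}
If the invertible group $GL(B)$ is not dense in a unital $C^*$-algebra $B$, then some $a\in B$ satisfies $\|a\|=\dist(a,GL(B))=1$.
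\end{fact}

\begin{thm}\label{thm:sr}
The algebra $A$ has stable rank 1.
\end{thm}

\begin{proof}
We first show that $\dist(a,GL(A))\leq\|a\|_2$ for all $a\in A$.
Put $P=G_1$, $Q=G_2$, and $v=wuw^{-2}$.
By \eqref{eq:pp}, $(1-P)v=(1-P)vQ$.
By \eqref{eq:scalar}, applied to $a$, $a^*a$, and $aa^*$,
\[
\|Qa^{(n)}P\|\to0,\qquad
\|a^{(n)}P\|\leq\|a\|_2+o(1),\qquad
\|Qa^{(n)}\|\leq\|a\|_2+o(1).
\]
Let $\kappa>\|a\|_2$, and suppose that $va^{(n)}-\kappa$ is non-invertible for every $n$.
Since $\tau$ is a faithful trace, every isometry in $A$ is unitary, so an element of $A$ that is bounded below is invertible.
Hence there are unit vectors $\eta_n\in K$ with $\|va^{(n)}\eta_n-\kappa\eta_n\|\to0$.
Applying $1-P$ gives
\[
\kappa\|(1-P)\eta_n\|\leq\|Qa^{(n)}\eta_n\|+o(1)\leq\|a\|_2\,\|(1-P)\eta_n\|+o(1).
\]
So $(1-P)\eta_n\to0$.
But then $\kappa=\|a^{(n)}P\eta_n\|+o(1)\leq\|a\|_2+o(1)$, a contradiction.
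Therefore $a-\kappa u^nv^*u^{-n}$ is invertible for some $n$, and $\dist(a,GL(A))\leq\kappa$.

If $GL(A)$ were not dense, the element $a$ of Fact \ref{fact:Rordam} would satisfy $\|a\|_2=\|a\|=1$.
By faithfulness of $\tau$ it would be unitary, although it is at distance $1$ from $GL(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\alpha=\star$.
By Theorems \ref{thm:simple} and \ref{thm:sr}, only the cone and the scale remain.
If $x=[q]-[p]$ has positive trace, Theorem \ref{thm:compare} gives a projection $p'\leq q$ equivalent to $p$, and $x=[q-p']$ is positive.
If also $\Tr(x)<1$, the same theorem makes $q-p'$ equivalent to a subprojection of $1_{\cA_0}$, so $x\in\Sigma(\cA_0)$.
The reverse inclusions hold because $\Tr$ is faithful.
\end{proof}

\section{Strong Morita equivalence and $K$-theory}\label{sec:Morita}

\subsection{Strong Morita equivalence}

\begin{proof}[Proof of Theorem \ref{thm:A}]
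We show that $\cA_\infty$ is simple.
Let $I$ be a nonzero closed ideal.
Since the $p_\alpha$ generate $\cA_\infty$ as an ideal, $p_\alpha Ip_\alpha\neq0$ for some $\alpha$.
By Theorem \ref{thm:simple}, $p_\alpha\in I$.
If $e$ is an edge from $\alpha$ to $\beta$, then $x_e^*p_\alpha x_e$ is a nonzero element of $p_\beta Ip_\beta$, so $p_\beta\in I$ as well.
As $\Gamma$ is connected, $I$ contains every $p_\beta$, and $I=\cA_\infty$.
Thus all the $\cA_k$ are full corners of $\cA_\infty$, and so they are strongly Morita equivalent.
\end{proof}

\begin{cor}
Every $\cA_k$ is simple, with a unique tracial state and stable rank 1.
\end{cor}

\begin{proof}
Among unital $C^*$-algebras, these properties are preserved by strong Morita equivalence.
For stable rank 1, see \cite[Theorem 3.6]{Rie83}.
\end{proof}

\subsection{$K$-theory}

Write $\cK$ for the compact operators on $\cH$.
We use three general facts.

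\begin{facts}\label{facts:K}
\mbox{}
\begin{enumerate}[(1)]
\item The algebra $\cT$ is universal for pairwise orthogonal projections $p_\alpha$ and elements $\ell_e=p_{s(e)}\ell_e$ satisfying $\ell_e^*\ell_f=\delta_{e,f}p_{t(e)}$ \cite{Pim97,FR99}.
\item Let $X,Y$ be separable $C^*$-algebras.
Two homomorphisms $\varphi,\psi:X\to M(\cK\otimes Y)$ that agree modulo $\cK\otimes Y$ induce a natural, homotopy invariant map $K_*(X)\to K_*(Y)$.
If $\varphi=\psi+\iota$ for a homomorphism $\iota:X\to\cK\otimes Y$ orthogonal to $\psi$, this map is $\iota_*$ \cite[Section 17.6]{Bla98}.
\item The inclusion of a full hereditary subalgebra in a separable $C^*$-algebra induces an isomorphism in $K$-theory \cite{Bro77}.
\end{enumerate}
\end{facts}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Both $\cA_k$ and $\cS$ are full hereditary subalgebras of $\cA_\infty$.
So it suffices to show that the inclusion $j$ of $\cC=C^*(p_\alpha:\alpha\in V(\Gamma))\cong c_0(V(\Gamma))$ into $\cS$ induces an isomorphism in $K$-theory.

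We work in $M(\cK\otimes\cC)\subset M(\cK\otimes\cS)\subset M(\cK\otimes\cT)$.
For $n=0,1$, let $\Pi_n=\sum_{|\sigma|\geq n}\kb{\sigma}{\sigma}\otimes p_{t(\sigma)}$.
By Facts \ref{facts:K}(1), there are homomorphisms $\varphi,\psi:\cT\to M(\cK\otimes\cC)$ given on the generators $z=p_\alpha,\ell_e$ by
\[
\varphi(z)=(z\otimes1)\Pi_0,\qquad\psi(z)=(z\otimes1)\Pi_1.
\]
Define also $\iota:\cT\to\cK\otimes\cT$ by
\[
\iota(z)=U\big(\kb{\Omega_\star}{\Omega_\star}\otimes z\big)U^*,\qquad
U=\sum_\alpha\kb{\Omega_\alpha}{\Omega_\star}\otimes p_\alpha\in M(\cK\otimes\cC).
\]
This homomorphism is orthogonal to $\psi$.
Since $U^*U=\kb{\Omega_\star}{\Omega_\star}\otimes1$, its restrictions $\cC\to\cK\otimes\cC$ and $\cS\to\cK\otimes\cS$ induce the identity in $K$-theory.
We have
\[
\varphi(p_\alpha)-\psi(p_\alpha)=\iota(p_\alpha),\qquad
k_e:=\varphi(\ell_e)-\psi(\ell_e)=\kb{e}{\Omega_{t(e)}}\otimes p_{t(e)},
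\]
and both lie in $\cK\otimes\cC$.
So $(\varphi,\psi)$ induces a map $\chi:K_*(\cS)\to K_*(\cC)$ with $\chi j_*=\mathrm{id}$.

For $0\leq\theta\leq\pi/2$, set
\[
\varphi_\theta(p_\alpha)=\varphi(p_\alpha),\qquad
\varphi_\theta(\ell_e)=\psi(\ell_e)+\cos\theta\;k_e+\sin\theta\;\iota(\ell_e).
\]
The three summands have ranges in the paths of length at least $2$, exactly $1$, and $0$, respectively.
Also $k_e^*k_f=\iota(\ell_e^*\ell_f)$.
So the relations of Facts \ref{facts:K}(1) hold, and $\varphi_\theta$ is a point-norm continuous path of homomorphisms $\cT\to M(\cK\otimes\cT)$.
Moreover,
\[
\varphi_\theta(x_e)-\psi(x_e)=\cos\theta\,(k_e+\lambda_ek_{\bar e}^*)+\sin\theta\;\iota(x_e)\in\cK\otimes\cS.
\]
Hence $\varphi_\theta$ maps $\cS$ into $M(\cK\otimes\cS)$, and on $\cS$ it agrees with $\psi$ modulo $\cK\otimes\cS$.
Since $\varphi_0=\varphi$ and $\varphi_{\pi/2}=\psi+\iota$, Facts \ref{facts:K}(2) gives $j_*\chi=\mathrm{id}$.
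\end{proof}

The dichotomy for projections in \cite{HP2} follows at once.

\begin{cor}
If every $\mu(\alpha)$ is an integer, then $0$ and $1$ are the only projections in $\cA_0$.
Otherwise the traces of projections in $\cA_0$ are dense in $[0,1]$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:B}, the group $M=\Tr(K_0(\cA_0))$ is generated by the $\mu(\alpha)$.
By Theorem \ref{thm:C}, the traces of projections in $\cA_0$ make up $M\cap[0,1]$.
This proves the first statement.
If $M$ is not dense, then $M=\frac1N\Z$ for some $N$.
But $M$ contains the dimension $\mu(\alpha)^{2n}$ of $(\alpha\otimes\bar\alpha)^{\otimes n}$ for every $n$, so each rational number $\mu(\alpha)$ is an integer.
\end{proof}

\end{document}
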